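\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Walk}{\textsc{Walk}}
\newcommand{\Middle}{\textsc{Middle}}
\newcommand{\Absorb}{\textsc{Absorb}}
\newcommand{\Uniform}{\textsc{Uniform}}

\title{Combinatorial Contracts with All Substitutes and Complements\\ in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal pays an agent who can take any subset of $n$ hidden, costly actions. Optimal contracts are known to be efficiently computable when the success probability is gross substitutes, supermodular, or ultra. Baldwin, D\"utting, Feldman and Schlesinger identified one class that contains all three, \emph{all substitutes and complements} (ASC), and showed that it has $O(n^2)$ critical contracts. This does not give an algorithm, because one must also compute the agent's best response, and their method for doing so takes exponential time on ASC.

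We show that for every ASC function an exact best response, and hence an exact optimal contract, can be computed from value queries in randomized quasi-polynomial time. In particular, neither problem is NP-hard unless NP has randomized quasi-polynomial-time algorithms. The algorithm combines scaling with a martingale on prices and a random sampling argument. It uses neither the greedy algorithm nor the Lov\'asz extension, on which the known special cases rest.
\end{abstract}

\section{Introduction}

In the hidden-action model of Holmstr\"om~\cite{Holmstrom79} and Grossman and Hart~\cite{GrossmanHart83}, a principal cannot see what an agent does and can pay him only for the outcome. D\"utting, Ezra, Feldman and Kesselheim~\cite{DEFK21} introduced a combinatorial version. The agent selects a subset $X$ of $n$ costly actions, and the project succeeds with probability $f(X)$. They gave a polynomial-time algorithm for the optimal contract when $f$ is gross substitutes, and proved NP-hardness when $f$ is submodular. Much of the later work asks where, between and beyond these classes, tractability ends.

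The known exact algorithms have two ingredients. The first is a polynomial bound on the number of \emph{critical values}, the payments at which the agent's choice changes. The second is an algorithm for the agent's choice, which is a \emph{demand query}. Both are available for gross substitutes~\cite{DEFK21}, supermodular~\cite{DFG24,VDPP24} and ultra~\cite{FY25} functions.

Baldwin, D\"utting, Feldman and Schlesinger~\cite{BDFS26} found a common explanation for the first ingredient. Call $f$ \emph{all substitutes and complements} (ASC) if each elementary change in its demand adds a set of actions, drops a set of actions, or exchanges one action for one other. This class contains the three classes above. They proved that it has $O(n^2)$ critical values, and conjectured that it is the maximal such class under mild assumptions.

The second ingredient has been missing. The demand algorithm of~\cite{BDFS26} enumerates the possible elementary changes, and ASC allows exponentially many. The special cases do not suggest a common method either. Gross substitutes and ultra functions are maximized greedily. Supermodular functions are maximized by convex optimization over the Lov\'asz extension, which is not concave once substitutes are present. An ASC function can behave in both ways, on the same actions, in different parts of the cube.

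\subsection{Our Contribution}

We give an algorithm for the whole class. Throughout, $L$ bounds the bit length of values and costs, and $f$ is accessed through value queries only.

\vspace{0.1in}
\noindent\textbf{Main Theorem 1:} For every ASC success probability function, an optimal contract can be computed in randomized time $(nL)^{O(\log^9 n)}$.
\vspace{0.1in}

The theorem follows from a result about demand, which does not need $f$ to be monotone.

\vspace{0.1in}
\noindent\textbf{Main Theorem 2:} For every ASC function, a demand query can be answered exactly in randomized time $(nL)^{O(\log^9 n)}$.
\vspace{0.1in}

Consequently, exponential query lower bounds, such as the one for submodular functions~\cite{DFGR26}, are impossible for ASC functions of polynomial bit length. NP-hardness is also ruled out, for any representation with efficient value queries, unless NP has randomized quasi-polynomial-time algorithms. Main Theorem~2 applies wherever demand queries are used, for example to the configuration LP for welfare maximization~\cite{BN09}.

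\paragraph{Techniques.}
We recurse on $n$, so we may optimize exactly once $n/\mathrm{polylog}\,n$ actions have been fixed. This lets us track the demand as prices change, except in one situation. As a uniform price falls, the demand may jump from almost no actions to almost all of them. We must then decide whether some third set beats both.

We locate the jump by scaling. Given a procedure that locates it to within $\rho$, we build one that is more accurate by a large constant factor. The new procedure moves prices along a martingale, and fixes an action as soon as the coarse procedure shows that it is decided. By convexity, a hidden optimum that is far from both corners of the cube survives this walk with noticeable probability. It is found when enough actions are fixed, and is then traced back.

A hidden optimum with few actions is harder, because the actions that we fix may displace it through swaps. We show that the error of the coarse procedure falls only on the actions that the walk \emph{touches}. A priori the walk might touch every action. We prevent this by first discounting a sparse random sample of actions. Only the few actions that are touched often then need separate treatment.

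So far the depth of the scaling recursion depends on $L$. To remove this dependence we maintain an \emph{anchor}, a known set far from both corners whose value is nearly optimal. An anchor lets the recursion stop after $O(\log n)$ levels. One further application of the walk either finds the exact optimum or produces a better anchor.

\paragraph{Open problems.}
Our running time is not polynomial, and we have not tried to optimize the exponent or the constants. It remains open whether ASC demand can be computed in polynomial time, and whether randomization or the dependence on $L$ can be avoided.

\subsection{Related Work}

\paragraph{Combinatorial contracts.}
Given a demand oracle, the critical values can be enumerated in time polynomial in their number~\cite{ES76,DFG24,VDPP24}. For submodular $f$, value queries do not give any constant approximation in polynomial time unless $\mathrm{P}=\mathrm{NP}$~\cite{EFS24}. With several agents the problem is hard already for gross substitutes~\cite{FSS26,EFMS26}. See~\cite{Feldman26} for a survey.

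\paragraph{Demand types.}
Classifying valuations by the directions in which demand changes is due to Baldwin and Klemperer~\cite{BK19}. The work closest to this one is~\cite{BDFS26}, which answers demand queries in polynomial time when there are polynomially many known directions. Tracking demand by changing one price at a time, as in Lemma~\ref{lem:follow}, is their idea. For the special cases of ASC, see~\cite{PaesLeme17,Lehmann17,GLS81}.

\paragraph{Tools.}
Our use of scaling follows cost scaling for network flows~\cite{GT90}. Walking at random until constraints become tight is familiar from discrepancy minimization~\cite{Bansal10,LM15}. Lemma~\ref{lem:few} is a union bound over short descriptions, in the style of Haussler and Welzl~\cite{HW87} and Clarkson~\cite{Clarkson95}.

\subsection{Paper Structure}

Section~\ref{sec:model} defines the problem and derives Main Theorem~1 from Main Theorem~2. Section~\ref{sec:structure} collects structural facts and sets up the recursion on $n$. Section~\ref{sec:walk} analyzes the random walk. Section~\ref{sec:uniform} presents the scaling recursion, and Section~\ref{sec:exact} completes the algorithm.

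\section{The Combinatorial Contracts Problem}
\label{sec:model}

\paragraph{Principal and agent.}
The set of actions is $N=\{1,\dots,n\}$. The success probability $f:2^N\to[0,1]$ is monotone, with $f(\emptyset)=0$. Action $i$ costs $c_i\in[0,1]$. For a vector $q$ we write $q(X)=\sum_{i\in X}q_i$. A contract is a number $\alpha\in[0,1]$. The agent responds with a set $X$ that maximizes $\alpha f(X)-c(X)$, breaking ties in favor of larger $f(X)$, and the principal receives $(1-\alpha)f(X)$. A value of $\alpha$ at which the success probability of the response increases is \emph{critical}. Some optimal contract is critical or zero~\cite{DEFK21}. We assume that values and costs are multiples of $2^{-L}$.

\paragraph{Demand.}
Let $h:2^F\to\reals$. A set is \emph{demanded} at prices $q\in\reals^F$ if it maximizes $h(X)-q(X)$. A scalar used as a price vector means that every action has this price. Two sets \emph{differ by a swap} if they have the form $X$ and $X-j+t$.

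\begin{definition}[\cite{BDFS26}]
A function $h$ is \emph{ASC} if, whenever exactly two sets are demanded at some $q\in\reals^F$, they are nested or differ by a swap.
\end{definition}

The class is closed under positive scaling, under adding an additive function, and under the substitution $X\mapsto F\setminus X$. It is also closed under forcing actions in or out, which amounts to giving them extreme prices. Since prices can be absorbed into the function, Main Theorem~2 is the following statement.

\begin{theorem}\label{thm:demand}
Let $f:2^N\to\mathbb{Z}$ be ASC with $|f|\le 2^L$. With probability at least $2/3$, a maximizer of $f$ can be found from value queries in time $(nL)^{O(\log^9 n)}$.
\end{theorem}

\begin{proof}[Proof of Main Theorem 1]
An ASC function has $O(n^2)$ critical values~\cite{BDFS26}. The Eisner--Severance method~\cite{ES76,DFG24} lists them with $O(n^2)$ best-response queries. Each query is at $0$, at $1$, or at a ratio of a cost difference to a value difference. The best response to such an $\alpha$, including the tie-breaking, is a maximizer of $(\alpha+\epsilon)f-c$ for a suitable $\epsilon=2^{-O(L+\log n)}$. After scaling to integers, Theorem~\ref{thm:demand} applies. We reduce its error probability by repeating it and keeping the best set.
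\end{proof}

\section{Structural Insights}
\label{sec:structure}

\subsection{How Demand Changes}

We use the ASC property only through the following lemma.

\begin{lemma}\label{lem:path}
Let $h$ be ASC, let $X$ be demanded at $q$, and let $d\in\reals^F$. There is a sequence $X=X_0,\dots,X_r$, with $X_r$ demanded at $q+d$, such that for every $i\geq1$:
\begin{itemize}
\item $X_{i-1}$ and $X_i$ are demanded at a common point of the segment $[q,q+d]$;
\item they are nested or differ by a swap; and
\item $d(X_i)<d(X_{i-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
Move along the segment to the last point $q'$ at which the current set $Y$ is demanded. If $q'\neq q+d$, then some set demanded at $q'$ has smaller $d$-value than $Y$. Consider the convex hull of the indicator vectors of the sets demanded at $q'$. Its vertex $Y$ does not minimize $d$, so it has an edge to a vertex $Y'$ with $d(Y')<d(Y)$. A small perturbation of $q'$ that exposes this edge makes exactly $Y$ and $Y'$ demanded. Hence they are nested or differ by a swap. Continue from $Y'$. The process ends because the $d$-value strictly decreases.
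\end{proof}

\begin{corollary}\label{cor:mono}
Let $X$ be demanded at $q$, let $u\ge0$, and let $T$ be the set of coordinates at which $u$ is largest. Some set demanded at $q-u$ contains $X\cap T$. Some set demanded at $q+u$ is disjoint from $T\setminus X$.
\end{corollary}

\begin{proof}
For $d=-u$, every move in Lemma~\ref{lem:path} strictly increases $u(\cdot)$. It therefore adds actions, or swaps out an action for one with a strictly larger $u$-value. No action of $T$ ever leaves. The second claim is symmetric.
\end{proof}

We also use, without comment, that a demanded set stays demanded when prices outside it rise or prices inside it fall.

\subsection{Instances and the Recursion on $n$}

Let $\ell=\log_2 n$ and $\kappa=\ell^{-7}$. We assume that $n$ exceeds a sufficiently large constant, since otherwise we can enumerate all sets. Asymptotic notation refers to $n\to\infty$.

Given $f$ as in Theorem~\ref{thm:demand}, we replace it by $500n^2f(X)-\sum_{i\in X}2^{-i}$. This function is ASC, and its maximizer is a maximizer of the original function. At integer prices no two sets are tied. The algorithm uses only integer prices.

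An \emph{instance} is a function
\[
h(X)=f(U\cup X)-f(U)-q(X),\qquad X\subseteq F,
\]
where $U$ and $F$ are disjoint and $q$ is an integer vector. Actions in $F$ are \emph{free} and all others are \emph{fixed}. Those in $U$ are \emph{forced}, and the remaining fixed actions are \emph{deleted}. We always write $F$ for the free set of the instance under discussion.

Let $X_h(q)$ denote the unique set that $h$ demands at integer prices $q$. Forcing $J\subseteq F$ gives the instance $h^J(X)=h(J\cup X)-h(J)$. For a vector $u$, we write $h+u$ for $X\mapsto h(X)+u(X)$. The \emph{complement} of $h$ is $X\mapsto h(F\setminus X)-h(F)$. It is an instance of $X\mapsto f(N\setminus X)$, and everything below applies to it as well.

An instance is \emph{far} if at least $\kappa n$ actions are fixed. An \emph{oracle} returns the maximizer of any far instance.

\begin{theorem}\label{thm:reduction}
Given the oracle, a maximizer of the original function can be found with probability $1-o(1)$ in expected time $(nL)^{O(\log n)}$. The oracle is called on instances of bit length $L+O(n)$.
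\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:demand}]
Cut off the algorithm of Theorem~\ref{thm:reduction} at ten times its bound on the expected running time. Implement the oracle recursively, repeating each call $\mathrm{poly}(n,L)$ times and keeping the best answer. Each level of recursion removes a $\kappa$ fraction of the actions, so there are $O(\log^8 n)$ levels. The bit length stays below $L+n\cdot\mathrm{polylog}\,n$. Each level multiplies the time by $(nL)^{O(\log n)}$.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:reduction}. ``Efficiently'' means in time $\mathrm{poly}(n,L)$ with the oracle.

\subsection{Following the Demand}

A set $X\subseteq F$ is \emph{small} if $|X|<\kappa n$, \emph{large} if $|F\setminus X|<\kappa n$, and \emph{middle} if it is neither.

\begin{lemma}\label{lem:follow}
Suppose that $X=X_h(q)$ is known. If $X$ is not large, then $X_h(q')$ can be computed efficiently for every $q'\ge q$, and it has at most $|X|$ actions. Symmetrically, if $X$ is not small, then $X_h(q')$ can be computed efficiently for every $q'\le q$.
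\end{lemma}

\begin{proof}
Raise one price at a time. By Lemma~\ref{lem:path}, the new demanded set is a subset of the current one or differs from it by a swap. The subsets form a far instance, and there are at most $n^2$ swaps.
\end{proof}

Releasing a forced action counts as raising its price from $-\infty$. Note that a middle set demanded at one uniform price lets us compute the demand at every uniform price.

For $x>0$, call $h$ \emph{$x$-stable} if $X_h(x)=\emptyset$ and $X_h(-x)=F$. Equivalently, for all $X$,
\begin{equation}\label{eq:stable}
h(X)\le x|X|\qquad\text{and}\qquad h(X)\le h(F)+x|F\setminus X|.
\end{equation}
By Corollary~\ref{cor:mono}, the demanded sets at uniform prices are nested. \emph{Cleaning $h$ at $x$} means forcing $J=X_h(x)$ and deleting $R=F\setminus X_h(-x)$. The result is $x$-stable, and it retains the demanded set at every uniform price in $[-x,x]$.

\section{A Random Walk on Prices}
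\label{sec:walk}

In this section $\rho\ge n$ is a power of $100$. We set $\delta=10^{-6}$ and $\gamma=\ell^{-6}$. We assume that $X_h(\rho)$ and $X_h(-\rho)$ can be computed for every instance $h$ that arises. Sections~\ref{sec:uniform} and~\ref{sec:exact} justify this assumption.

\subsection{The Walk}

Call $h$ \emph{tied} if $|h(F)|\le n+2\rho(n-|F|)$. For free actions $i\neq j$, let $d_{ij}$ be the vector with $1$ at $i$, $-1$ at $j$, and $0$ elsewhere. The ordered pair $(i,j)$ is \emph{thin} if $h+x\rho d_{ij}$ fails to be $\rho$-stable for some $x\in\{1,\dots,4n\}$. We test this by increasing $x$ until the first failure.

The procedure \Walk\ starts from a tied, $\rho$-stable instance and has a budget $k\ge\kappa n$. Its current instance $h$ is called its \emph{state}. It repeats the following \emph{attempt}.

\begin{enumerate}
\item Choose a set $P\subseteq F$ by a rule specified later. Find a thin pair $(i,j)$ with both actions in $P$ or both outside $P$. If there is none, stop. The walk then ends \emph{fat}.
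\item Take a \emph{step}: let $h^*=h\pm\rho d_{ij}$ with a uniformly random sign, and clean $h^*$ at $\rho$. If the cleaned instance has at least $k$ fixed actions in total, stop. The walk then ends \emph{deep}. Otherwise the cleaned instance is the new state.
\item Repeat Step~2 until a cleaning fixes an action or the signs of this attempt sum to $\pm4n$.
\end{enumerate}
The walk \emph{times out} after $10k$ attempts or $n^5$ steps.

\begin{lemma}\label{lem:walk}
\begin{enumerate}
\item[(a)] Every state is tied and $\rho$-stable. Every $h^*$ satisfies $h^*(X)\le2\rho|X|$ for all $X$.
\item[(b)] The walk times out with probability $O(n^{-2})$.
\item[(c)] If the walk ends fat, then $h(X)\le-3\rho n$ for every $X\notin\{\emptyset,P,F\setminus P,F\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A step changes each value by at most $\rho$, and does not change the values of $\emptyset$ and $F$. By~\eqref{eq:stable}, $h^*(X)\le2\rho|X|$. The sets $J$ and $R$ of the cleaning thus satisfy $0\le h^*(J)\le2\rho|J|$ and, symmetrically, $0\le h^*(F\setminus R)-h^*(F)\le2\rho|R|$. So the new state is tied.

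(b) An attempt is a simple random walk on $[-4n,4n]$. Its expected length is at most $16n^2$. With probability at least $1/2$ it reaches an unstable point, and then it fixes an action. The walk stops after at most $k$ such attempts. Apply the Chernoff and Markov inequalities.

(c) Such an $X$ contains $i$ but not $j$ for some pair on one side of $P$. This pair is not thin, so $h(X)+4n\rho\le\rho|X|$.
\end{proof}

Suppose that $k=\kappa n$ and the walk does not time out. Its \emph{last instance} is the final state if it ends fat, and the final $h^*$ if it ends deep. We can compute the demand of the last instance at every uniform price in $[-\rho,\rho]$. In the fat case we compare four sets. In the deep case we call the oracle on the cleaned instance.

\subsection{Finding Middle Sets}

The procedure \Middle$(h)$ performs $n$ independent walks from $h$ with budget $\kappa n$. After each walk that does not time out, it computes the maximizer of the last instance and traces it back. Undoing a cleaning does not change the maximizer, apart from adding the forced actions. Undoing a step changes two prices by $\rho$, one after the other, and we follow each change by Lemma~\ref{lem:follow}. The trace is abandoned if it meets a set that is not middle. If some trace reaches $h$, then \Middle\ \emph{succeeds} and returns $X_h(0)$, a middle set.

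\begin{lemma}\label{lem:middle}
Let $h$ be tied, $\rho$-stable and not far. If $\max_X h(X)\ge\gamma\rho n$, then \Middle$(h)$ succeeds with probability $1-e^{-\Omega(\gamma n)}$.
\end{lemma}

\begin{proof}
Consider one walk. Let $Y_0=\max h$. After each step, let $Y$ be $\max h^*$ plus the sum of the values $h^*(J)$ over all earlier cleanings. A cleaning retains the maximizer and lowers its value by $h^*(J)$. The maximum is convex in the prices. Hence $Y$ is a submartingale. By Lemma~\ref{lem:walk}(a), the added sum is at most $2\rho\kappa n$, and $Y\le2\rho n$.

By optional stopping, $Y$ stays at least $\gamma\rho n/2$ throughout the walk with probability at least $\gamma/4$. So with probability at least $\gamma/8$ this holds and the walk does not time out. In that event, every instance in the trace has maximum at least $\gamma\rho n/4$. On the other hand, these instances are within two price changes of size $\rho$ of a tied, stable instance that is not far. By~\eqref{eq:stable}, their small and large sets have value at most $5\rho\kappa n<\gamma\rho n/4$. So every maximizer in the trace is middle.
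\end{proof}

\subsection{Touched Actions}

To handle sets of all sizes we use the walk in two modes. Each mode has a sampling rate $\pi$, which is used in Section~\ref{sec:absorb}.

\begin{itemize}
\item \textbf{Approximate mode:} $k=\kappa n$ and $\pi=\ell^{-5/2}$. We call \Middle\ at every state, and stop the walk early if it succeeds. The current state is then the last instance. However the walk stops, unless it times out, we can compute the set $J$ that the last instance demands at the uniform price $\delta\rho$. We \emph{close} the run by forcing $J$ in the last instance. (If the walk ended deep, this replaces the final cleaning.) The run \emph{fails} if the walk times out or $|J|>2\gamma n/\delta$.
\item \textbf{Exact mode:} $k=n/\ell^2$, $\pi=\ell^{-1/2}$, and always $P=\emptyset$. The run \emph{fails} if the walk times out or ends deep.
\end{itemize}

In approximate mode, suppose that \Middle\ does not succeed at the initial state. Then the run fails only with probability $o(1)$. Indeed, by Lemma~\ref{lem:middle}, with high probability every state at which \Middle\ does not succeed has maximum below $\gamma\rho n$. The last instance then has maximum at most $\gamma\rho n+\rho$, and this bounds $\delta\rho|J|$.

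A \emph{batch} is a nonempty set $J$ that a run forces, in a cleaning or when closing. It is demanded by the current instance $h$ at a uniform price $x_0\in\{\rho,\delta\rho\}$. The \emph{threshold} of a free action $t\notin J$ in this batch is
\[
\tau_t=\max_{X\subseteq J}\bigl(h(X+t)-x_0|X|\bigr)-\bigl(h(J)-x_0|J|\bigr).
\]
It can be computed with the oracle in any run that does not fail. Since $J$ is demanded, $\tau_t\le x_0\le\rho$.

Let $\Omega$ be the set of actions that the run fixes or uses in an attempt. The set of \emph{touched} actions is
\[
Z=\Omega\cup\{t:\tau_t\ge-3\rho\text{ in some batch}\}.
\]
If the run fails, we declare all actions touched.

The next lemma shows how to undo a batch. Raising the prices of its actions can bring other actions in only through swaps, and the thresholds exclude these.

\begin{lemma}\label{lem:undo}
Suppose that $h(X)\le2\rho|X|$ for all $X$, and that $J$ is demanded at a uniform price $x_0\in[0,\rho]$. Let $y\in\reals^{F\setminus J}$ satisfy $y_t\ge-\rho$ and $y_t>\tau_t+2\rho$ for all $t$. If $h^J$ demands $\emptyset$ at $y$, then $h$ demands $\emptyset$ at the prices that equal $4\rho$ on $J$ and $y$ elsewhere.
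\end{lemma}

\begin{proof}
The set $J$ is demanded when its own prices are $x_0$ and each $t\notin J$ has price $\max(x_0,y_t)$. Lower the prices on $J$ by $2\rho$, and lower the other prices to $y$, which is a decrease of at most $2\rho$. By Corollary~\ref{cor:mono}, some demanded set contains $J$. By the hypothesis on $h^J$, the set $J$ itself is demanded.

Now raise the common price $x$ on $J$ from $x_0-2\rho$ to $4\rho$, and apply Lemma~\ref{lem:path}. Each move drops actions or swaps an action of $J$ for one outside $J$. Suppose that a swap occurs, and consider the first one. It goes from some $X\subseteq J$ to $X-j+t$, and both sets are demanded at some value of $x$. Then $y_t=\tau_t(x)$, where
\[
\tau_t(x)=\max_{Y\subseteq J}\bigl(h(Y+t)-x|Y|\bigr)-\max_{Y\subseteq J}\bigl(h(Y)-x|Y|\bigr).
\]
Since $X$ is nonempty and demanded, $x\le2\rho$.

If $x\le x_0$, the first maximum exceeds its value at $x_0$ by at most $(x_0-x)|J|$. The second exceeds its value at $x_0$ by at least that much. So $\tau_t(x)\le\tau_t$.

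If $x>x_0$, restrict $h$ to the actions $J+t$. There, $J$ is demanded when its prices are $x_0$ and $t$ has price $\tau_t$. Raise all these prices by $x-x_0$. By Corollary~\ref{cor:mono}, some demanded set avoids $t$. So $\tau_t(x)\le\tau_t+x-x_0\le\tau_t+2\rho$.

Both cases contradict $y_t>\tau_t+2\rho$. Hence there is no swap, and the final set lies in $J$. It is demanded at price $4\rho$, so it is empty.
\end{proof}

\begin{proposition}\label{prop:cert}
Consider a run from $h$ in either mode. Let $v\in[-\rho,\rho]^F$. Suppose that the final instance of every run that does not fail demands $\emptyset$ at $v$ (after closing, in approximate mode). Then for all $X\subseteq F$,
\[
h(X)\le\sum_{t\in X}\bigl(v_t+5\rho\Pr[t\in Z]\bigr).
\]
\end{proposition}

\begin{proof}
Let $z_t=4\rho$ if $t\in Z$ and $z_t=v_t$ otherwise. At any moment of the run, let $y$ be the conditional expectation of $z$ given the history. Then $y\in[-\rho,4\rho]^F$. We show by backward induction that the current instance demands $\emptyset$ at $y$. At the start of the run this gives the proposition.

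At the end of a run that does not fail, $y\ge v$ and the claim holds. We regard a failed run as ending at its last state or its last $h^*$, before any further action is fixed. There $y=4\rho$, and the claim follows from Lemma~\ref{lem:walk}(a).

The claim is a system of inequalities $h(X)\le y(X)$, which is linear in $h$ and $y$. Before a step, $h$ and $y$ are the averages of their two possible successors. Other random choices leave $h$ unchanged and average $y$. So the claim passes backward through all random choices.

It remains to undo a cleaning, or the closing, of an instance $h$. Let $J$ be forced and $R$ deleted, with $R=\emptyset$ for the closing. These actions are touched, so $y=4\rho$ on $J\cup R$.

We first restore $R$. The instance $h^J$ demands $F\setminus(J\cup R)$ at the uniform price $-\rho$. Raising these prices to $y$ raises those of $R$ by the largest amount. By Corollary~\ref{cor:mono}, some set demanded at $y$ avoids $R$. By the induction hypothesis, $h^J$ therefore demands $\emptyset$ at $y$.

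We then release $J$, if it is nonempty, by Lemma~\ref{lem:undo}. To check its hypothesis, let $t\notin J$. If $\tau_t<-3\rho$, then $y_t\ge-\rho>\tau_t+2\rho$. Otherwise $t$ is already known to be touched, so $y_t=4\rho>\tau_t+2\rho$.
\end{proof}

\subsection{Making the Touched Set Small}
\label{sec:absorb}

Proposition~\ref{prop:cert} is useless if all actions are touched, as can happen when all of them are close substitutes. Discounting a random sample prevents this.

\begin{lemma}\label{lem:few}
Fix an instance $g$. Let $S$ contain each free action independently with probability $\pi$. Let $h(X)=g(X)+5\rho|X\cap S|-\lambda|X|$, where the integer $\lambda$ depends only on $|S|$. With probability $1-o(1)$ over $S$, we have $|S|\le2\pi n$ and the following holds. If $h$ is tied and $\rho$-stable, then every run from $h$ that does not fail has $|Z|=O(\pi n)$.
\end{lemma}

\begin{proof}
In both modes, a run that does not fail has $|\Omega|=O(\pi^2n/\ell)$. Its \emph{transcript} consists of $|S|$, the set $\Omega$, the price $x_0$ of the last batch, and the following data for each action of $\Omega$:
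whether it lies in $S$, the total change of its price, and the index of the batch containing it, if any. Each action takes $O(\log n)$ bits to describe. So there are at most $\exp(O(\pi^2n))$ possible transcripts, over all choices of $S$.

For $t\notin\Omega$ and a given batch, put $\bar\tau_t=\tau_t-5\rho$ if $t\in S$, and $\bar\tau_t=\tau_t$ otherwise. This is the threshold that $t$ would have without its discount. It is determined by $g$, $t$ and the transcript. Hence so is the set
\[
V=\{t\notin\Omega:\bar\tau_t\ge-3\rho\text{ in some batch}\}.
\]
An action $t\in S\setminus\Omega$ has $\bar\tau_t\le\rho-5\rho$ in every batch, so $V\cap S=\emptyset$. A fixed set of size at least $C\pi n$ misses $S$ with probability at most $\exp(-C\pi^2n)$. For a large enough constant $C$, a union bound over transcripts shows that, with probability $1-o(1)$, every run has $|V|<C\pi n$. Finally, $Z\subseteq\Omega\cup S\cup V$, and the bound on $|S|$ is a Chernoff bound.
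\end{proof}

The procedure \Absorb\ deals with the few actions that are touched often. Its input is a $(\rho/50)$-stable instance $g$ that is not far and has $|g(F)|\le3\delta\rho n$. It maintains a set $B$, initially empty. Below, $C'$ is a sufficiently large constant.

\begin{enumerate}
\item Draw a fresh sample $S\subseteq F\setminus B$ at rate $\pi$, redrawing it if $|S|>2\pi n$. Let
\[
h(X)=g^B(X)+5\rho|X\cap S|-\lambda|X|,
\]
where the integer $\lambda$ is chosen, as a function of $|S|$, so that $|h(F\setminus B)|\le n$. If $X_h(\rho)\ne\emptyset$, add this set to $B$ and go to Step~1.
\item Perform $nL$ independent runs from $h$. Let $H$ be the set of actions touched in at least a $\delta$ fraction of them. If $|H|>C'\pi n$, go to Step~1.
\item Compute the demand of $g^B(X)+\delta^{-1}\rho|X\cap H|$ at the uniform price $\rho$. If it is nonempty, add it to $B$ and go to Step~1. Otherwise return $B$.
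\end{enumerate}

\Absorb\ \emph{exits} early in three cases:
\begin{enumerate}
\item[(E1)] adding a set to $B$ would bring the number of fixed actions to $k$ or more;
\item[(E2)] in approximate mode, \Middle\ succeeds at $h$ itself;
\item[(E3)] in exact mode, some run ends deep.
\end{enumerate}

Every set $X$ that is added to $B$, or that causes exit (E1), has $g^B(X)\ge-\delta^{-1}\rho|X|$. Together with the stability of $g$, this gives
\begin{equation}\label{eq:B}
-\delta^{-1}\rho|B|\le g(B)\le\rho|B|/50.
\end{equation}
Since $|B|<k=o(n)$, it follows that $|\lambda|\le4\delta\rho$. The instance $g^B$ demands all free actions at price $-\rho/50$, so $h$ does so at price $-\rho$. Hence $h$ is tied and $\rho$-stable in Step~2.

By Lemma~\ref{lem:few}, and since few runs fail, Step~2 exits or proceeds to Step~3 with probability $1-o(1)$. The expected number of iterations is therefore $O(n)$.

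By Hoeffding's inequality, except with probability $2^{-\Omega(nL)}$, every $t\notin H$ has $\Pr[t\in Z]\le2\delta$. This is the only way in which our algorithm can err. It makes $(nL)^{O(\log n)}$ such estimates in expectation, so the total error probability is $o(1)$. We assume from now on that all estimates are correct.

\begin{proposition}\label{prop:absorb}
Suppose that \Absorb\ returns $B$. Let $v$ satisfy the hypothesis of Proposition~\ref{prop:cert} for the last $h$. Then every $X\subseteq F\setminus B$ with $g^B(X)\ge-\rho|X|$ satisfies
\[
g^B(X)\le v(X)+24\delta\rho|X|.
\]
\end{proposition}

\begin{proof}
Step~3 shows that $g^B(X)+\delta^{-1}\rho|X\cap H|\le\rho|X|$. Hence $|X\cap H|\le2\delta|X|$. By Proposition~\ref{prop:cert},
\[
g^B(X)\le h(X)+|\lambda||X|\le v(X)+10\delta\rho|X|+5\rho|X\cap H|+4\delta\rho|X|.\qedhere
\]
\end{proof}

\section{Demand at a Uniform Price}
\label{sec:uniform}

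In this section we compute $X_h(\theta)$ and $X_h(-\theta)$ by a recursion on $\theta$ of depth $O(\log n)$. The recursion ends at a scale where an anchor solves the problem directly.

\subsection{Anchors}

Fix a power of $100$, $\theta_0\ge n$. Let $\Theta$ be the smallest power of $100$ with $\Theta\ge n^8\theta_0$. The \emph{scales} are $\theta_0,100\theta_0,\dots,\Theta$. Let $M=\Theta\cdot2^{\lceil3\log_2\ell\rceil}$.

An \emph{anchor} is a set $A\subseteq N$ such that $A$ and $N\setminus A$ both have at least $n/(2\ell^2)$ actions. Fix an anchor, and complement it whenever an instance is complemented. Define
\[
\Psi(h)=\max_{X\subseteq F}\bigl(h(X)-M|X\sd(A\cap F)|\bigr),
\]
and let $A_h$ be the maximizer. Let $w_t=-1$ for $t\in A$ and $w_t=1$ otherwise. Then $A_h=X_h(Mw)$.

\begin{definition}
An instance $h$ is \emph{admissible with slack $e$} if it is not far and
\begin{enumerate}
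\item[(i)] $|h(F)|\le e$, and $h(X)\le e$ for every small or large $X$;
\item[(ii)] $h(X)\le200\Theta n$ for every $X$;
\item[(iii)] $\Psi(h)\ge-\Theta-e-5M(n-|F|)$.
\end{enumerate}
The slack allowed at scale $\theta$ is $e(\theta)=\theta n\bigl(\ell^{-9/4}+\tfrac1{100}\sqrt{\theta_0/\theta}\bigr)$.
\end{definition}

The function $e(\theta)$ is increasing, and $e(\Theta)=o(\Theta n/\ell^2)$. Also $e(\theta)\le0.015\,\theta n$. So by (i), if $h$ is admissible with slack $e(\theta)$, then $X_h(\theta)$ is not large and $X_h(-\theta)$ is not small.

\begin{lemma}\label{lem:base}
If $h$ is admissible with slack $e(\Theta)$, then $A_h$, $X_h(\Theta)$ and $X_h(-\Theta)$ can be computed efficiently.
\end{lemma}

\begin{proof}
By (iii), $h(A_h)\ge\Psi(h)\ge-o(\Theta n/\ell^2)$. With (ii), this shows that $A_h$ is at Hamming distance $O(\Theta n/M)=O(n/\ell^3)$ from $A\cap F$. Every small or large set is at distance at least $n/(3\ell^2)$ from $A\cap F$.

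Let $x\ge\Theta$. Consider prices $x_tw_t$ with all $x_t\in[x,2x]$. Up to an additive constant, they charge $x_t$ for disagreeing with $A$ on $t$. The value of $A_h$ net of these charges is at least $-o(\Theta n/\ell^2)-O(xn/\ell^3)$. By (i), the net value of a small or large set is at most $e(\Theta)-xn/(3\ell^2)$, which is less. So the demanded set at all such prices is middle.

Start at prices $2^j\Theta w$, with $j=O(L+\log n)$ so large that $A\cap F$ is demanded. Halve the prices repeatedly, one coordinate at a time, using Lemma~\ref{lem:follow}. This yields $A_h=X_h(Mw)$ and then the middle set $X_h(\Theta w)$. From the latter, raise all prices to $\Theta$, or lower all of them to $-\Theta$.
\end{proof}

\begin{lemma}\label{lem:anchor}
Let $\|r\|_\infty\le M$. If $J$ is demanded at $r$, then forcing $J$ lowers $\Psi$ by at most $4M|J|+h(J)$. If $F\setminus R$ is demanded at $r$, then deleting $R$ lowers $\Psi$ by at most $4M|R|$.
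\end{lemma}

\begin{proof}
Raise the prices outside $J$ to $M$. Then lower them to $Mw$, and at the same time lower those on $J$ by $2M$. By Corollary~\ref{cor:mono}, some $X\supseteq J$ is demanded at the resulting prices. These agree with $Mw$ outside $J$, and lie between $Mw-4M$ and $Mw$ on $J$. So at prices $Mw$, the set $X$ is within $4M|J|$ of optimal. Passing to $h^J$ subtracts $h(J)$ and can only remove penalty terms. The proof for $R$ is symmetric, except that deleting does not shift the values.
\end{proof}

In approximate mode, and inside \Middle, the walk chooses $P=A_h$ at the start of each attempt. The steps and the thinness tests of that attempt do not change the value of $A_h$. So they never push $\Psi$ below its value at the start of the attempt.

\subsection{The Scaling Recursion}

\begin{proposition}\label{prop:uniform}
For every scale $\theta$ there is a procedure \Uniform$(\theta)$ that, given an admissible instance $h$ with slack $e(\theta)$, computes $X_h(\theta)$ and $X_h(-\theta)$ in expected time $(nL)^{O(\log n)}$.
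\end{proposition}

\begin{proof}
For $\theta=\Theta$ use Lemma~\ref{lem:base}. Otherwise let $e=e(\theta)$, $\theta'=100\theta$ and $\rho=100\theta'$. We describe a procedure that makes $\mathrm{poly}(n,L)$ calls to \Uniform$(\theta')$ in expectation. Since there are $O(\log n)$ scales, this gives the time bound.

Use \Uniform$(\theta')$ to clean $h$ at $\theta'$, and call the result $g$. It suffices to find $X_g(\theta)$ and $X_g(-\theta)$. If $g$ is far we call the oracle. Otherwise the set $X_h(\theta')$ is small and has value in $[0,e]$, and the set $X_h(-\theta')$ is large and has value in $[-e,e]$. So $g$ is $\theta'$-stable and $|g(F)|\le2e\le3\delta\rho n$. We show how to compute $X_g(\theta)$. The same method, applied to the complement of $g$, gives $X_g(-\theta)$.

We run \Absorb\ on $g$ in approximate mode. The demands at $\pm\rho$ that it needs are obtained from \Uniform$(\theta')$ and Lemma~\ref{lem:follow}.

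\medskip\noindent\emph{All calls are admissible.}
We check that every instance on which \Absorb\ needs a demand or the set $A_h$ is admissible with slack $5e+O(\pi\rho n)$. This is at most $e(\theta')$, because $\pi=o(\ell^{-9/4})$. None of these instances is far, since $k=\kappa n$.

The instances in Steps~1 and~3 arise from $g$ by three operations: forcing $B$, adding a vector $u\ge0$ with $\|u\|_1=O(\pi\rho n)$, and possibly shifting all prices by $\lambda$. By~\eqref{eq:B}, we have $|g(B)|=O(\rho\kappa n)$. So the shift changes values by at most $2e+O(\pi\rho n)$. Conditions (i) and (ii) now follow from the stability of $g$. Every other instance is within one step of a tied, $\rho$-stable one. It thus satisfies (i) with slack $O(\rho\kappa n)$, and satisfies (ii) because $\rho\le100\Theta$.

For (iii), apply Lemma~\ref{lem:anchor} whenever actions are fixed. The prices involved are $O(\rho)\le M$. Each fixed action costs $4M$, and in addition we lose the value of each forced set. That value is at most $e$ in the initial cleaning, including the possible passage to the complement. It is at most $\rho|B|$ in total for $B$, and at most $2\rho|J|$ for a batch of a walk. Adding $u$ does not lower $\Psi$. The shift lowers it by at most $2e+O(\pi\rho n)$, and steps do not lower it. This gives (iii) with slack $4e+O(\pi\rho n)$.

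\medskip\noindent\emph{Finishing.}
Suppose that we know the demand at price $\theta$ of an instance $g^B+u$. Here $|B|<2\kappa n$, the set $B$ satisfies~\eqref{eq:B}, and $u\ge0$ has $\|u\|_1=o(\theta n)$. A large set has value at most $2e+o(\theta n)$ in this instance, which is less than its price. So the demanded set is not large. Removing $u$ and releasing $B$ only raise prices, so Lemma~\ref{lem:follow} gives $X_g(\theta)$. Each outcome of \Absorb\ puts us in this position:
\begin{itemize}
\item It returns $B$. The vector $v=\delta\rho$ satisfies the hypothesis of Proposition~\ref{prop:cert}, by the choice of the closing batch. By Proposition~\ref{prop:absorb}, $g^B(X)\le25\delta\rho|X|\le\theta|X|$ for all $X$. So $g^B$ demands $\emptyset$ at $\theta$.
\item It exits by (E1) with a small set $X$. Then $g^{B\cup X}$ is far, and we call the oracle.
\item It exits by (E1) with a set that is not small, or by (E2). A set causing (E1) is demanded at $\rho$ by an admissible instance, so it is not large. In both cases we therefore know a middle set demanded by some $g^B+u$ at a uniform price. Lemma~\ref{lem:follow} gives the demand at $\theta$.\qedhere
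\end{itemize}
\end{proof}

\section{Exact Demand}
\label{sec:exact}

We now prove Theorem~\ref{thm:reduction}. The remaining case is a target price so close to the jump that \Uniform\ does not reach it. We first record a variant of Lemma~\ref{lem:follow} that needs optimality only among sets of bounded size.

\begin{lemma}\label{lem:release}
Let $x^\star$ be an integer and let $|B|\le n/\ell^2$. Suppose that $g^B(T)<x^\star|T|$ for every nonempty $T\subseteq F\setminus B$ with $|T|\le0.6n$. Then we can efficiently compute a set that equals $X_g(x^\star)$ whenever $|X_g(x^\star)|\le n/2$.
\end{lemma}

\begin{proof}
Start from $Y_0=B$ and release the actions of $B$ one at a time. After the $i$-th release, consider the subsets of $Y_{i-1}$ and the sets that differ from $Y_{i-1}$ by a swap. Among those that contain all unreleased actions, let $Y_i$ be the best at price $x^\star$. Since $|Y_i|\le|B|$, each $Y_i$ can be computed efficiently.

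Suppose that $|X_g(x^\star)|\le n/2$. Let $G$ be the union of $X_g(x^\star)$ and all the sets $Y_i$. Each release brings in at most one new action, so $|G\setminus B|\le0.6n$. Restrict $g$ to $G$. By the hypothesis, $Y_0$ is optimal in this restriction while $B$ is forced. By Lemma~\ref{lem:path} and induction, $Y_i$ is optimal in it after $i$ releases. So the last set is $X_g(x^\star)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The algorithm works in rounds. At the start of a round we have a power of $100$, $\theta$, an instance $g$ with forced set $U$ that is not far, an integer $x^\star$, and an anchor $A=U\cup A'$ with $A'\subseteq F$. They satisfy:
\begin{enumerate}
\item[(I1)] the maximizer of $f$ is $U\cup X_g(x^\star)$;
\item[(I2)] $g$ is $2\theta$-stable, $|g(F)|\le n$, and $|x^\star|\le2\theta$;
\item[(I3)] $g(A')\ge-n^3\theta$.
\end{enumerate}
Initially no action is fixed. We shift all prices by an integer so that $|g(F)|\le n$, and let $x^\star$ undo this shift. We take any $A$ of size $\lfloor n/2\rfloor$ and a sufficiently large $\theta=2^{L+O(\log n)}$.

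If $\theta<100n$, then $U$ is within $4\theta n<400n^2$ of optimal. By the initial scaling of $f$, the set $U$ maximizes the original function, and we stop. Otherwise let $\theta_0=\theta/100$. The round either finds the maximizer or restores the invariants with $\theta_0$ in place of $\theta$. So there are $O(L+\log n)$ rounds.

\medskip\noindent\emph{Narrowing the window.}
We use the scales of Section~\ref{sec:uniform} with this $\theta_0$ and the anchor $A$. By (I2) and (I3), $g$ is admissible with slack $o(\theta_0n)$. Call \Uniform$(\theta_0)$ on $g$. If $|x^\star|\ge\theta_0$, then Lemma~\ref{lem:follow} gives the answer.

Otherwise clean $g$ at $\theta_0$. If the result is far, the oracle gives the answer. If not, its full set has value $o(\theta_0n)$ in absolute value. Shift all prices, and $x^\star$, by $o(\theta_0)$ to make this value at most $n$ in absolute value. The new instance $g_1$ satisfies (I1) and (I2) with $\theta_0$ in place of $\theta$.

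Set $\rho=100\theta_0$. Run \Absorb\ in exact mode on $g_1$ and on its complement. Demands of far instances come from the oracle. All others come from \Uniform$(\theta_0)$ and Lemma~\ref{lem:follow}.

These calls are admissible with slack $o(\theta_0n)\le e(\theta_0)$, by the argument in Proposition~\ref{prop:uniform}. The one difference is that steps may now lower $\Psi$. A walk changes prices by $O(n^2\rho)$ in total, and $n^3\theta+O(n^2\rho)\le\Theta$. So the term $-\Theta$ in condition (iii) covers this loss together with (I3).

\medskip\noindent\emph{Case 1: one of the two executions exits.}
By symmetry, assume that it is the execution on $g_1$. We obtain a new anchor.

Suppose that it exits by (E1) with a set $X$. Take the forced actions of $g_1$ together with $B\cup X$. There are at least $n/\ell^2-\kappa n$ of them. The set $X$ is demanded at $\rho$ by an instance whose values are at most $\rho n/50+o(\rho n)$, so $|X|\le n/10$. By~\eqref{eq:B}, $g_1(B\cup X)\ge-O(\rho n)$.

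Suppose that it exits by (E3). After the last cleaning, at least $n/(2\ell^2)$ actions are forced or at least that many are deleted. Take the forced actions in the first case, and all actions that are not deleted in the second. The last batch $J$ satisfies
\[
\rho|J|\le h^*(J)\le h^*(F)+\rho|F\setminus J|+\rho,
\]
so $|J|\le0.6n$. The last deleted set obeys the same bound. Hence the chosen set is an anchor. All batches have nonnegative value when forced, all states are tied, and prices have moved by $O(n^2\rho)$ in total. So the chosen set has value at least $-O(n^2\rho)$ in $g_1$.

In both situations (I3) holds for $g_1$ with $\theta_0$ in place of $\theta$. The next round begins with $g_1$ and the new anchor.

\medskip\noindent\emph{Case 2: both executions return.}
Let $B$ be returned for $g_1$. Fix a nonempty $T\subseteq F\setminus B$ with $|T|\le0.6n$. Let $v=-\rho/2$ on $T$ and $v=\rho$ elsewhere.

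We check the hypothesis of Proposition~\ref{prop:cert}. A run that does not fail ends fat with $P=\emptyset$. By Lemma~\ref{lem:walk}(c), every nonempty proper subset of its free actions has negative utility at $v$. The set of all its free actions has value $o(\rho n)$, and price at least $(0.4-0.3-o(1))\rho n$. So $\emptyset$ is demanded at $v$.

If $g_1^B(T)\ge x^\star|T|$, then $g_1^B(T)\ge-\rho|T|/50$. Proposition~\ref{prop:absorb} then gives $g_1^B(T)\le(-\tfrac12+24\delta)\rho|T|$, a contradiction. Thus $B$ satisfies the hypothesis of Lemma~\ref{lem:release}.

That lemma finds $X_{g_1}(x^\star)$ if this set has at most $n/2$ actions. Otherwise it omits at most $n/2$ free actions, and the same argument for the complement of $g_1$ finds it. We output the better of the two candidates.

\medskip
Each round makes $\mathrm{poly}(n,L)$ calls to \Uniform$(\theta_0)$ in expectation, which gives the running time. All prices have $L+O(\log n)$ bits, and the tie-breaking term adds $n$ bits. The error probability was bounded in Section~\ref{sec:absorb}.
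\end{proof}

\end{document}
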